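\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{corollary}[Th]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Lb}{\mathfrak{Leib}_4}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\sloppy

\noindent{\Large The seventeen components of the variety of four dimensional Leibniz algebras}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
We find the irreducible components of the variety $\Lb$ of four dimensional complex Leibniz algebras by a short argument that uses no classification of these algebras. There are $17$ components and $6$ rigid algebras. This corrects the theorem of Ismailov, Kaygorodov and Volkov: their $16$ sets are components, but their list misses one rigid algebra.

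\smallskip

\noindent{\bf Keywords:} Leibniz algebra, Leibniz kernel, irreducible component, rigid algebra, degeneration.

\smallskip

\noindent{\it 2020 MSC}: 17A32, 14D06, 14L30.

\section{Introduction}

To classify a variety of algebras geometrically is to find its irreducible components and its open orbits. For Lie algebras of small dimension this was done in \cite{CD,KN,BS}, and for four dimensional nilpotent Leibniz algebras in \cite{KPPV}. Many other cases are collected in the survey \cite{KKP}.

A {\it Leibniz algebra} \cite{LP} is an algebra whose right multiplications are derivations, that is,
$$(xy)z=(xz)y+x(yz).$$
Ismailov, Kaygorodov and Volkov \cite{IKV} studied the variety $\Lb$ of four dimensional complex Leibniz algebras. Their main theorem asserts that it has $16$ irreducible components and $5$ rigid algebras. Their proof, the only one we know of, starts from the algebraic classification \cite{AOR,CK,ORT} and the geometric results of \cite{BS,KPPV}. It then uses thirty-two parametrized bases and a case by case proof of non-degenerations.

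That theorem is false as stated. The Leibniz algebra
$$\fM:\qquad e_2e_1=-e_1e_2=e_2,\quad e_3e_1=e_3,\quad e_4e_1=2e_4,\quad e_2e_2=e_3e_2=e_4$$
lies in none of the $16$ sets, as Proposition \ref{missing} shows in a few lines. It is absent from the list in \cite{CK}, on which \cite{IKV} relies, and we have not seen this omission noted elsewhere.

We prove the corrected theorem in full. The $16$ sets of \cite{IKV} are components, the orbit closure of $\fM$ is a seventeenth, and there are no others. The idea is to sort algebras by the dimension $d$ of the span of their squares. For each $d$ the Leibniz identity reduces to a few equations on small matrices, and only their generic solutions are needed. Each resulting component has dimension $12+d$, and this replaces the non-degeneration arguments. We use only textbook facts about Lie algebras and algebraic varieties. In particular, nilpotent algebras need no separate treatment.

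\section{Definitions and notation}

The ground field is $\CC$, and products of basis vectors that are not written are zero. The Leibniz multiplications on $\CC^4$ form a Zariski closed subset $\Lb$ of $\CC^{64}$. The orbits of $GL_4$ on it are the isomorphism classes, and the orbit $O(A)$ has dimension $16-\dim\Der A$. The algebra $A$ is {\it rigid} if $O(A)$ is open in $\Lb$. We write $A\to B$ if $B\in\overline{O(A)}$.

Let $F$ be a family of algebras whose structure constants are polynomials in $k\ge0$ parameters. We denote by $[F]$ the closure of the union of the orbits of its members. It is the closure of an image of $GL_4\times\CC^k$, so it is irreducible. It does not change if the parameters are restricted to a dense subset. The word {\it generic} means ``in a suitable dense open subset''.

For a Leibniz algebra $A$ put $R_y(x)=xy$ and
$$I=I(A)=\langle xx\mid x\in A\rangle,\qquad Z=Z(A)=\{z\in A\mid R_z=0\}.$$
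The Leibniz identity can be written as
\begin{equation}\label{leib}
R_{yz}=R_zR_y-R_yR_z.
\end{equation}
Taking $y=z$ gives $I\subset Z$. Also $(xx)z=(xz)x+x(xz)\in I$. Thus $I$ is an ideal, called the Leibniz kernel, $A/I$ is a Lie algebra, and $x\mapsto -R_x$ is a representation of $A/I$ on $A$.

\section{Methods}

We regard $A$ as an extension of the Lie algebra $A/I$ by the module $I$. This point of view is standard (see \cite{LP} and \cite[Proposition 2.4]{SW}), and we need only the following form of it.

\begin{Lem}\label{check}
Let $J$ be an ideal of an algebra $A$ such that $AJ=0$ and $J$ contains all squares. Let $x_1,\dots,x_m$ be a basis of $A$ modulo $J$. Then $A$ is a Leibniz algebra if and only if \eqref{leib} holds for the pairs $(y,z)=(x_i,x_j)$ with $i>j$.
\end{Lem}

\begin{proof}
Both sides of \eqref{leib} are alternating bilinear maps of $(y,z)$ that vanish for $y\in J$.
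\end{proof}

Suppose that a multiplication table depends on a point of an irreducible variety, usually an affine space. If the generic table lies in a closed set, then every table does. So, to place an algebra in a closed set, we may replace its free data by generic data. We call this {\it perturbing} the data.

Two more lemmas serve to separate components. The case $d=0$ of the first one is used in \cite{AMS,IKV}. The same device, with the radical of the Killing form in place of $Z$, appears in \cite[Lemma 5.7]{BST}.

\begin{Lem}\label{open}
The sets $\mathcal U_d=\{A\in\Lb\mid \dim I=\dim Z=d\}$ are open. An irreducible subset of $\Lb$ meets at most one of them.
\end{Lem}

\begin{proof}
Since $I\subset Z$, the set $\mathcal U_d$ is given by the open rank conditions $\dim I\ge d$ and $\dim Z\le d$. An irreducible set cannot meet two disjoint open sets.
\end{proof}

\begin{Lem}\label{der}
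Let $A$ be a Leibniz algebra and $h\in A$. Let $A_*$ be the sum of the generalized eigenspaces of $R_h$ for nonzero eigenvalues. Let $\Der_0$ be the space of derivations that preserve every generalized eigenspace of $R_h$. Then
$$\dim\Der A=\dim\Der_0+\dim A_*/(A_*\cap Z).$$
\end{Lem}

\begin{proof}
Take the Fitting decomposition of $\Der A$ with respect to $\operatorname{ad}R_h$. Its nilpotent part is $\Der_0$. Since $[\delta,R_x]=R_{\delta x}$ for every derivation $\delta$, the operator $\operatorname{ad}R_h$ maps $\Der A$ into $R_A\cong A/Z$ and acts there as $R_h$. So its invertible part is $R_{A_*}$.
\end{proof}

\section{Main theorem}

We keep the names of algebras used in \cite{IKV}. Eleven of the families that we need, $\fM$ among them, are given in Table 1. The other six are $\fsl\oplus\CC$ and the following five.

Let $\fl$ and $\fr$ be the algebras with basis $x,y$ and products $yx=y$ and $yx=-xy=y$ respectively. Put
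$$\fR_1=\fl\oplus\fl,\qquad \fR_2=\fr\oplus\fr,\qquad \fR_3=\fl\oplus\fr.$$
For $\sigma\in\{0,1\}$ and a $2\times2$ matrix $\omega$ put
$$A_\sigma(\omega):\qquad e_3e_1=e_3,\quad e_1e_3=-\sigma e_3,\quad e_ie_j=\omega_{ij}e_4\quad(i,j\in\{1,2\}).$$
Then $\fL_{15}^a=A_1(\omega)$ and $\fL_{18}^a=A_0(\omega)$ for $\omega=\left(\begin{smallmatrix}a&1\\0&1\end{smallmatrix}\right)$. A generic $\omega$ takes this form after we replace $e_1$ by $e_1-(\omega_{21}/\omega_{22})e_2$ and rescale $e_2$ and $e_4$. Hence
\begin{equation}\label{forms}
A_1(\omega)\in[\fL_{15}]\quad\text{and}\quad A_0(\omega)\in[\fL_{18}]\quad\text{for all }\omega.
\end{equation}

\begin{Th}\label{main}
The irreducible components of $\Lb$ are the following $17$ distinct sets. Those in line $d$ have dimension $12+d$.
$$\begin{array}{ll}
d=0:&[\fsl\oplus\CC],\ [\fR_2],\ [g_4],\ [g_5];\\[2pt]
d=1:&[\fR_3],\ [\fL_8],\ [\fL_9],\ [\fL_{15}],\ [\fL_{21}];\\[2pt]
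d=2:&[\fR_1],\ [\fL_4],\ [\fL_{10}],\ [\fL_{18}],\ [\fL_{22}],\ [\fL_{44}],\ [\fM];\\[2pt]
d=3:&[\fL_{23}].
\end{array}$$
There are exactly $6$ rigid algebras: $\fsl\oplus\CC$, $\fR_1$, $\fR_2$, $\fR_3$, $\fL_{44}$ and $\fM$.
\end{Th}

\subsection{The omitted algebra}
The list in \cite{IKV} is ours without $[\fM]$. The next proposition is not used in the proof of Theorem \ref{main}. It lets the reader confirm the correction independently.

\begin{Prop}\label{missing}
$\fM$ is a Leibniz algebra, and it lies in none of the other sixteen sets.
\end{Prop}

\begin{proof}
In $\fM$ we have $R_{e_1}=\operatorname{diag}(0,1,1,2)$, and $R_{e_2}$ raises the eigenvalues of $R_{e_1}$ by one. So $R_{e_2}=[R_{e_1},R_{e_2}]$, and Lemma \ref{check} applies with $J=\langle e_3,e_4\rangle$. Each of the other sets satisfies an identity that fails in $\fM$.
\begin{itemize}
\item The identity $(xx)(yz)=0$ holds whenever $\dim I\le1$, because $R_{yz}$ acts on $I$ as a commutator. This covers the lines $d=0,1$. By inspection it also holds in $\fR_1$, $\fL_{10}^a$, $\fL_{18}^a$, $\fL_{22}^{a,b}$ and $\fL_{23}^{a,b}$. In $\fM$ we have $(xx)(e_2e_1)=e_4$ for $x=e_1+e_3$.
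\item The identity $R_{yz}^2=0$ holds in $\fL_4^a$. In $\fM$ we have $R_{e_2e_1}^2(e_1)=-e_4$.
\item The identity $7(\tr R_x)^2=18\tr (R_x^2)$ holds in $\fL_{44}$, where the eigenvalues of $R_x$ are proportional to $0,1,2,3$. In $\fM$, for $x=e_1$, its sides are $112$ and $108$.\qedhere
\end{itemize}
\end{proof}

\subsection{The proof of the main theorem}
Let $\mathcal W$ be the union of the seventeen sets. All the listed algebras are Leibniz algebras, as one sees from Lemma \ref{check} or from the equations below, so $\mathcal W\subset\Lb$. The next four lemmas prove that every $A\in\Lb$ lies in $\mathcal W$. They cover all cases, because $AI=0$ rules out $I=A$. The first one is known \cite{CD,KN,BS}, and we include its short proof.

\begin{Lem}\label{d0}
If $I=0$, then $A\in\mathcal W$.
\end{Lem}

\begin{proof}
Here $A$ is a Lie algebra. If it is not solvable, then $A\cong\fsl\oplus\CC$ by Levi's theorem. Otherwise, by Lie's theorem, the operators $R_x$ are simultaneously triangular. Their diagonal entries are linear forms in $x$ that vanish on $A^2$.

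Suppose that these forms span a space of dimension at most one. Then they vanish on a hyperplane $N\supset A^2$. By Engel's theorem $N$ is a nilpotent ideal, so it is abelian or Heisenberg. The algebra $A=\CC e_1\oplus N$ is given by an arbitrary derivation $R_{e_1}|_N$ of $N$. Perturb this derivation so that its eigenvalues are distinct and nonzero. After rescaling, an eigenbasis gives $g_4(a,b)$ or $g_5(a)$.

Otherwise a Cartan subalgebra $T$ has two linearly independent roots $\alpha,\beta$. Then $\dim T=2$, and there are exactly two root spaces, both lines. Since $T^2\subset\ker\alpha\cap\ker\beta=0$ and $\alpha+\beta$ is neither zero nor a root, $A\cong\fR_2$.
\end{proof}

\begin{Lem}\label{d3}
If $A$ has a hyperplane $J\supset A^2$ with $AJ=0$, then $A\in[\fL_{23}]$. This applies when $\dim I=3$.
\end{Lem}

\begin{proof}
Take $e_1\notin J$. The multiplication is given by an arbitrary linear map $R_{e_1}\colon A\to J$. Perturb it so that its eigenvalues on $J$ are distinct and nonzero. Then $e_1+J$ meets its kernel, so we may assume $e_1e_1=0$. After rescaling $e_1$, an eigenbasis of $J$ gives $\fL_{23}^{a,b}$.
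\end{proof}

\begin{Lem}\label{d2}
If $\dim I=2$, then $A\in\mathcal W$.
\end{Lem}

\begin{proof}
For a basis $e_1,e_2$ of $A$ modulo $I$, let $H$ and $X$ be the restrictions of $R_{e_1}$ and $R_{e_2}$ to $I$. By Lemma \ref{check}, the only condition on the multiplication is $R_{e_2e_1}=[R_{e_1},R_{e_2}]$.

\smallskip
{\it Case 1: $A/I$ is not abelian.} Choose the basis so that $e_2e_1\equiv e_2$ modulo $I$. Replace $e_2$ by $-e_1e_2$, which does not change its class modulo $I$. Then
$$e_1e_2=-e_2,\quad e_1e_1=u,\quad e_2e_1=e_2+v,\quad e_2e_2=w\qquad(u,v,w\in I).$$
Evaluated on $I$, $e_1$ and $e_2$, the condition reads $[H,X]=X$, $v=-Xu$ and $Hw=2w+Xv$. The first equation gives $\tr X=\tr X^2=0$, so $X^2=0$. The system is therefore
\begin{equation}\label{sys2}
[H,X]=X,\qquad v=-Xu,\qquad Hw=2w.
\end{equation}
If $X\ne0$, then $H$ preserves the line $XI=\ker X$. If $H$ acts on $I/XI$ by the scalar $a$, then it acts on $XI$ by $a+1$. In this case $I$ has a basis with
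$$He_3=ae_3,\qquad He_4=(a+1)e_4,\qquad Xe_3=e_4,\qquad Xe_4=0.$$

We may assume that the eigenvalues of $H$ are distinct and nonzero. Indeed, if $X=0$, we perturb $H$ subject to $Hw=2w$. If $X\ne0$ and $w=0$, we perturb $a$. If $X\ne0$ and $w\ne0$, then already $a\in\{1,2\}$.

Now replace $e_1$ by $e_1-H^{-1}u$, whose square is zero, and normalize $e_2$ again. This keeps $H$ and $X$ and gives $u=v=0$. Since $w$ is zero or an eigenvector of $H$, a suitable eigenbasis $e_3,e_4$ of $I$ gives one of five tables:
$$\begin{array}{c|ccc}
&w=0&w=e_4&w=e_3\\ \hline
X=0&\fL_{22}^{a,b}&\fL_{10}^a&\\
X\ne0&\fL_4^a&\fM&\fL_{44}
\end{array}$$

\smallskip
{\it Case 2: $A/I$ is abelian.} Now $H$ and $X$ commute. The centralizer of a nonscalar $2\times2$ matrix is spanned by that matrix and the identity. So we can choose $e_1,e_2$ in such a way that $X$ is a scalar $\xi$. With $v_{ij}=e_ie_j\in I$, the condition becomes
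\begin{equation}\label{sys2ab}
Hv_{i2}=\xi v_{i1}\qquad(i=1,2).
\end{equation}

Let $\xi\ne0$. Replacing $e_i$ by $e_i-\xi^{-1}v_{i2}$ makes $v_{i2}=0$, and then $v_{i1}=0$. Perturb $H$ so that its eigenvalues are distinct. In an eigenbasis, $H$ and $X$ span all diagonal matrices, and we get $\fR_1$.

Let $\xi=0$. Then $H$ vanishes on $K=\langle v_{12},v_{22}\rangle$.
\begin{itemize}
\item If $K=0$, apply Lemma \ref{d3} with $J=\CC e_2+I$.
\item If $K=I$, then $H=0$. Define $P$ by $Pv_{i2}=v_{i1}$. The solutions $(H,\xi)=(tP,t)$ of \eqref{sys2ab} show that $A$ is a limit of algebras with $\xi\ne0$.
\item If $K=\CC e_4$ is a line, perturb $H$ subject to $He_4=0$ so that it has a nonzero eigenvalue. Rescale $e_1$ and choose $e_3\ne 0$ with $He_3=e_3$. Subtracting multiples of $e_3$ from $e_1$ and $e_2$ puts all $v_{ij}$ in $\CC e_4$. We get $A_0(\omega)$, and \eqref{forms} applies.\qedhere
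\end{itemize}
\end{proof}

\begin{Lem}\label{d1}
If $\dim I=1$, then $A\in\mathcal W$.
\end{Lem}

\begin{proof}
Write $I=\CC e_4$, $\fg=A/I$ and $e_4x=\chi(x)e_4$. The linear form $\chi$ on $\fg$ vanishes on $\fg^2$. If $\fg\cong\fsl$, then $\chi=0$, and by Weyl's theorem $I$ has a complement invariant under all $R_x$. Then $A\cong\fsl\oplus\CC$, which contradicts $I\neq0$. So $\fg$ is solvable, and there is a plane $\fk$ with $\fg^2\subset\fk\subset\ker\chi$.

Suppose that $\fk$ is not abelian. Then $\fk\cong\fr$ has zero center and only inner derivations, so $\fg=\fk\oplus\CC z$ with $z$ central. If $\chi(z)\ne0$, the derivation $R_z$ maps $A$ onto $I$ and is nonzero on $I$. Its kernel is then a subalgebra complementary to $I$, whence $A\cong\fr\oplus\fl\cong\fR_3$. If $\chi(z)=0$, replace $\fk$ by the abelian ideal $\fk^2+\CC z$.

We may thus assume that $\fk$ is abelian. Lift it to a plane $U\subset A$ and write $A=\CC e_1\oplus U\oplus\CC e_4$. For $u,v\in U$ the products are
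$$\begin{gathered}
ue_1=Du+p(u)e_4,\qquad e_1u=-Du+q(u)e_4,\qquad uv=f(u,v)e_4,\\
e_1e_1=re_4,\qquad e_4e_1=ce_4.
\end{gathered}$$
Here $D$ is an operator on $U$, the forms $p,q$ are linear, and the form $f$ is bilinear. By Lemma \ref{check}, the conditions are $[R_u,R_v]=0$ and $R_{Du}=[R_{e_1},R_u]$. Evaluating them on $e_1$ and $U$ gives
\begin{equation}\label{sys1}
f(Du,v)=f(Dv,u),\qquad f(Du,v)+f(u,Dv)=cf(u,v),\qquad (p+q)D=cq.
\end{equation}
Put $s(u,v)=f(u,v)+f(v,u)$. Given the first equation, the second is equivalent to
\begin{equation}\label{sD}
s(u,Dv)=cf(u,v).
\end{equation}
We show that every solution of \eqref{sys1} defines an algebra in $\mathcal W$.

\smallskip
{\it Case 1: $c\ne0$.} Replace $e_1$ by $e_1-c^{-1}re_4$ and each $u\in U$ by $u-c^{-1}(p+q)(u)e_4$. This makes $r=0$ and $p+q=0$, so $p=q=0$ by \eqref{sys1}.
\begin{itemize}
\item If $s=0$, then $f=0$ by \eqref{sD}, and $D$ is arbitrary. Perturbing $D$ gives $\fL_{21}^{a,b}$.
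\item If $s$ has rank one, write $s(u,v)=2\ell(u)\ell(v)$ and rescale $e_1$ so that $c=2$. By \eqref{sD}, $f(u,v)=\ell(u)\ell(Dv)$. Taking $u=v$ gives $\ell D=\ell$, so $f(u,v)=\ell(u)\ell(v)$. For this $f$, every $D$ with $\ell D=\ell$ solves \eqref{sys1}. A generic such $D$ is diagonalizable and gives $\fL_9^a$.
\item If $s$ has rank two, take a basis $e_2,e_3$ of $U$ consisting of isotropic vectors. Order and scale it so that $f(e_3,e_2)=1$. Then $a=f(e_2,e_3)\ne-1$, and we rescale $e_1$ so that $c=1+a$. Now \eqref{sD} gives $D=\operatorname{diag}(1,a)$, and we get $\fL_8^a$.
\end{itemize}

\smallskip
{\it Case 2: $c=0$.} We argue according to the rank of $D$.
\begin{itemize}
\item Let $D$ be invertible. In terms of $Q(u,v)=f(Du,v)$, the first two equations of \eqref{sys1} say that $Q$ is symmetric and $Q(Du,v)+Q(u,Dv)=cQ(u,v)$. They remain true if we keep $Q$ and replace $(D,c)$ by $(D+t,2t)$. Keep $q$ and $r$ too, recover $f$ from $Q$, and recover $p$ from the third equation. As $t\to0$, this exhibits $A$ as a limit of algebras from Case 1.

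\item Let $D=0$. Then the multiplication is given by an arbitrary bilinear form $\omega$ on the three dimensional space $\CC e_1\oplus U$, and we are free to split this space differently. For generic $\omega$, the symmetric part is nondegenerate and the kernel of the skew part is a nonisotropic line. Take $e_1$ on this line, and take $U$ orthogonal to $e_1$. Then $p=q=0$ and $s$ is nondegenerate. Define $P$ by $s(u,Pv)=f(u,v)$. The form $f(Pu,v)=s(Pu,Pv)$ is symmetric, so $(D,c)=(tP,t)$ solves \eqref{sys1}. Again we have a limit of algebras from Case 1.

\item Let $D$ have rank one, say $Du=\varphi(u)e_3$. By \eqref{sys1} and \eqref{sD},
$$f(e_3,\cdot)=-f(\cdot,e_3)=\kappa\varphi\ \text{ for some }\kappa\in\CC,\qquad (p+q)(e_3)=0.$$
In particular, $e_3e_3=0$ and $\kappa\varphi(e_3)=0$. If $\kappa\ne0$, then $\fg$ is a Heisenberg algebra with center spanned by the class of $e_3$. Every plane containing the center can serve as $\fk$, since $\chi=0$. As $e_3A\subset I$ and $e_3e_3=0$, we can choose $U\ni e_3$ anew so that $e_3U=0$.

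So we may assume $\kappa=0$. Then \eqref{sys1} holds for every $\varphi$. Perturb $\varphi$ and rescale $e_1$ to get $\varphi(e_3)=1$. Let $e_2$ span $\ker\varphi$, and replace $e_3$ by $e_3+p(e_3)e_4$. We get $A_1(\omega)$, and \eqref{forms} applies.\qedhere
\end{itemize}
\end{proof}

Thus $\Lb=\mathcal W$. To exclude inclusions between the seventeen sets, we compute their dimensions.

\begin{Lem}\label{dim}
Let $F\neq\fsl\oplus\CC$ be a family with $k$ parameters from line $d$ of Theorem \ref{main}. Then a generic member $A$ of $F$ lies in $\mathcal U_d$ and has $\dim\Der A=4-d+k$. Moreover, $\dim[F]=12+d$.
\end{Lem}

\begin{proof}
The multiplication tables show that $d$ of the basis vectors lie in $I$, and that the right multiplications by the other $4-d$ are linearly independent. So $A\in\mathcal U_d$. We count derivations with Lemma \ref{der}.

For the families of Table 1 take $h=e_1$. Then $\dim A_*/(A_*\cap Z)=3-d$. Any $\delta\in\Der_0$ commutes with $R_{e_1}$, so $\delta e_1\in Z\cap\CC e_1=0$. Also, $\delta$ is diagonal. This is clear when the $\lambda_i$ are distinct. In $\fM$ it holds because $\delta$ preserves $e_1\fM=\CC e_2$ and $I$. A diagonal map that kills $e_1$ is a derivation exactly when it respects the products in the last column of the table. In each row these impose $2-k$ independent conditions, so $\dim\Der_0=k+1$.

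For $\fR_1,\fR_2,\fR_3$, let $x_1,y_1$ and $x_2,y_2$ be the bases of the two summands, and take $h=x_1+2x_2$. Then $\dim A_*/(A_*\cap Z)=2-d$. Any $\delta\in\Der_0$ commutes with $R_{x_j}$, so $\delta x_j\in Z\cap\langle x_1,x_2\rangle=0$. It may scale $y_1$ and $y_2$ freely, so $\dim\Der_0=2$.

For $\fL_{15}^a$ and $\fL_{18}^a$ take $h=e_1$. Then $A_*=\CC e_3$ and $\dim A_*/(A_*\cap Z)=2-d$. The three matrix units $e_3\mapsto e_3$, $e_1\mapsto e_4$ and $e_2\mapsto e_4$ lie in $\Der_0$. Modulo these, any $\delta\in\Der_0$ has $\delta e_3=0$ and $\delta e_j\in\langle e_1,e_2\rangle$ for $j=1,2$. Applying $\delta$ to $e_3e_j$ gives $e_3\,\delta(e_j)=0$, so $\delta e_1=\alpha e_2$ and $\delta e_2=\beta e_2$. The relations $e_2e_1=0$ and $e_1e_2=e_2e_2=e_4$ then force $\alpha=\beta=0$ and $\delta=0$. So $\dim\Der_0=3$.

In all three cases $\dim\Der A=4-d+k$. Next, only finitely many members of $F$ are isomorphic to a given one. In Table 1, the eigenvalues of the right multiplications determine $(1,\lambda_3,\lambda_4)$ up to order and a common factor. For $\fL_{15}^a$ and $\fL_{18}^a$, the number $a=\det\omega/(\omega_{12}-\omega_{21})^2$ is an invariant of the induced pairing $A/A^2\times A/A^2\to A^2/A^2A$. Hence the generic fibers of $GL_4\times\CC^k\to[F]$ have dimension $4-d+k$, and
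$$\dim[F]=16+k-(4-d+k)=12+d.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The seventeen sets are closed and irreducible, and they cover $\Lb$ by Lemmas \ref{d0}--\ref{d1}. We must show that none contains another.

The set $[\fsl\oplus\CC]$ has dimension $12$, since $\Der(\fsl\oplus\CC)\cong\fsl\oplus\CC$. It lies in no other set, because solvability is a closed condition. It consists of Lie algebras with nonzero center, so it meets no $\mathcal U_d$ and contains no other set.

Let $[F]\subset[F']$ for two of the remaining families. By Lemmas \ref{open} and \ref{dim}, they belong to the same line $d$ and have equal dimensions. Hence $[F]=[F']$. We now compare eigenvalues, which is a reduced form of the six-tuple invariant of \cite{IKV}. The closure of the set of characteristic polynomials of all $R_x$, taken over all members of $F$, depends only on $[F]$. It consists of the polynomials whose roots are $0$ and a triple of the following form:
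$$\begin{array}{l|l}
(\alpha,\beta,\gamma)&g_4,\ \fL_{21},\ \fL_{22},\ \fL_{23}\\
(\alpha,\beta,\alpha+\beta)&g_5,\ \fL_8,\ \fL_4\\
(\alpha,\beta,2\alpha)&\fL_9,\ \fL_{10}\\
(\alpha,\beta,0)&\fR_2,\ \fR_3,\ \fR_1\\
(\alpha,0,0)&\fL_{15},\ \fL_{18}\\
(\alpha,2\alpha,3\alpha)&\fL_{44}\\
(\alpha,\alpha,2\alpha)&\fM
\end{array}$$
These seven sets of polynomials are different, and the families in any one row have different values of $d$. Therefore $F=F'$.

Finally, an orbit is open in its closure. So an algebra is rigid exactly when its orbit is dense in a component. A dense orbit in $[F]$ contains the generic members of $F$, whose orbits have codimension $k$ by Lemma \ref{dim}. The rigid algebras are therefore the six with $k=0$.
\end{proof}

\subsection{Consequences for nilpotent algebras}
By Theorem \ref{main}, every component of $\Lb$ contains a non-nilpotent algebra, and no nilpotent algebra is rigid. This confirms the result of \cite{IKV} on the analogue of Vergne's conjecture.

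The analogue of the Grunewald--O'Halloran conjecture says that every nilpotent algebra is a degeneration of a non-nilpotent one. The counterexample proposed in \cite{IKV} is
$$\fL_5^n:\qquad e_1e_1=e_2e_1=e_3,\quad e_2e_2=e_3e_1=e_4.$$
However, $\fM\to\fL_5^n$. Indeed, in the basis
$$E_1=te_1-e_2+(1+t)e_3+\tfrac12e_4,\quad E_2=te_1-\tfrac12e_4,\quad E_3=te_3,\quad E_4=-te_4$$
the nonzero products of $\fM$ are
$$\begin{array}{ll}
E_1E_1=(1+t)E_3,&E_1E_2=t(E_1-E_2),\\
E_2E_1=(1+t)E_3-t(E_1-E_2),\quad&E_2E_2=E_4,\\
E_3E_1=tE_3+E_4,&E_3E_2=tE_3,\\
E_4E_1=2tE_4,&E_4E_2=2tE_4,
\end{array}$$
and these tend to the products of $\fL_5^n$ as $t\to0$. The conjecture still fails in $\Lb$, because of another algebra considered in \cite{IKV}.

\begin{corollary}
No non-nilpotent Leibniz algebra degenerates to the nilpotent algebra
$$\fL_{11}^n:\qquad e_2e_1=-e_1e_2=e_3,\quad e_3e_1=-e_1e_3=e_4,\quad e_1e_1=e_2e_2=e_4.$$
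\end{corollary}

\begin{proof}
Put $N=\fL_{11}^n$. Let $\delta\in\Der N$, with $\delta e_1\equiv\alpha e_1+\beta e_2$ and $\delta e_2\equiv\gamma e_1+\eta e_2$ modulo $N^2$. The relations $e_1e_1=e_2e_2=e_4$ and $e_1e_2+e_2e_1=0$ give $\alpha=\eta$ and $\beta=-\gamma$. Then $e_3e_1=e_4$ and $e_3e_2=0$ give $\eta=\gamma=0$. So $\delta$ maps both generators into the plane $N^2$, and $\dim O(N)\ge12$.

Suppose that $B\to N$ and $B\not\cong N$. Then $\dim O(B)\ge13$. Since $N$ lies in the open set $\mathcal U_1$, so does $B$. A component containing $B$ therefore belongs to the line $d=1$ and has dimension $13$. So $B$ is rigid, and $B\cong\fR_3$.

We finish with a criterion taken from \cite{IKV}. The algebra $\fR_3=\fl\oplus\fr$ has a hyperplane $S=\fl^2\oplus\fr$ on which all squares vanish and for which $\dim\fR_3S\le1$. The existence of such a hyperplane is a closed condition, since the variety of hyperplanes is projective. In $N$, squares vanish only on the two hyperplanes $S=\langle e_1\pm ie_2,e_3,e_4\rangle$, and for both of them $NS=\langle e_3,e_4\rangle$. This is a contradiction.
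\end{proof}

\section{Appendix: Table}

\noindent Table 1. {\it The eleven families given by weights.} In each of them
$$e_ie_1=\lambda_ie_i\quad(2\le i\le4),\qquad e_1e_i=-\lambda_ie_i\quad(2\le i\le4-d).$$
$$\begin{array}{|l|c|l|l|}
\hline
\text{Family}&d&(\lambda_2,\lambda_3,\lambda_4)&\text{Other nonzero products}\\
\hline
g_4(a,b)&0&(1,a,b)&\\
g_5(a)&0&(1,a,1+a)&e_2e_3=-e_3e_2=e_4\\
\hline
\fL_{21}^{a,b}&1&(1,a,b)&\\
\fL_8^a&1&(1,a,1+a)&e_2e_3=ae_4,\ e_3e_2=e_4\\
\fL_9^a&1&(1,a,2)&e_2e_2=e_4\\
\hline
\fL_{22}^{a,b}&2&(1,a,b)&\\
\fL_4^a&2&(1,a,1+a)&e_3e_2=e_4\\
\fL_{10}^a&2&(1,a,2)&e_2e_2=e_4\\
\fL_{44}&2&(1,2,3)&e_2e_2=e_3,\ e_3e_2=e_4\\
\fM&2&(1,1,2)&e_2e_2=e_3e_2=e_4\\
\hline
\fL_{23}^{a,b}&3&(1,a,b)&\\
\hline
\end{array}$$
In \cite{IKV} the Lie algebras $g_4(a,b)$ and $g_5(a)$ are written with $e_1$ acting by a triangular matrix. For generic parameters, changing the sign of $e_1$ and diagonalizing gives the tables above. So the sets $[g_4]$ and $[g_5]$ are the same in both conventions.

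\end{document}
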